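\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{de}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\e}{\mathbf e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Three-digit self-affine measures]{The spectrality of three-digit self-affine measures with an arbitrary real expanding matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_{M,D}$ be the self-affine measure of a real expanding matrix $M$ and a digit set $D\subset\R^n$ containing $0$. We determine all spectral measures of this kind with three digits, in every dimension: $\mu_{M,D}$ is spectral if and only if $(M,D)$ has an integer quotient that belongs to a Hadamard triple. The same criterion holds for a larger class of digit sets, including all consecutive collinear ones. We also prove that, when the zeros of the mask polynomial lie in $p^{-1}\Z^n$, the conjugacy in $GL_n(p)$ introduced by Liu and Wang preserves spectrality itself, as well as the maximal number of orthogonal exponentials.
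\end{abstract}

\maketitle

\section{\bf Introduction}

A compactly supported Borel probability measure $\mu$ on $\R^n$ is \emph{spectral} if $L^2(\mu)$ has an orthonormal basis of the form $\{e^{2\pi i\ip\lambda x}:\lambda\in\Lambda\}$, and $\Lambda$ is then a \emph{spectrum}. If these functions are only required to be orthogonal, we call $\Lambda$ an \emph{orthogonal set}. We write $n^*(\mu)$ for the supremum of the cardinalities of orthogonal sets. The subject began with Fuglede's conjecture on spectral sets and tiles \cite{F}. Jorgensen and Pedersen \cite{JP} brought it to fractals by finding a spectral Cantor measure.

Let $M\in M_n(\R)$ be expanding, so that all its eigenvalues have modulus greater than one. Let $D\subset\R^n$ be finite, with $q=|D|\geq2$. The \emph{self-affine measure} $\mu_{M,D}$ is the probability measure determined by
$$\mu_{M,D}=\frac1q\sum_{d\in D}\mu_{M,D}\circ\phi_d^{-1},\qquad \phi_d(x)=M^{-1}(x+d).$$
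The \emph{mask polynomial} of $D$ is $m_D(\xi)=q^{-1}\sum_{d\in D}e^{2\pi i\ip d\xi}$, and $\ZZ(m_D)$ is its zero set. The standard source of spectral self-affine measures is the following.

\begin{de}
A pair $(M,D)$, with $M\in M_n(\Z)$ expanding and $D\subset\Z^n$, is admissible if there is a set $\mathcal S\subset\Z^n$ with $q$ elements for which $q^{-1/2}[e^{2\pi i\ip{M^{-1}d}s}]_{d\in D,s\in\mathcal S}$ is unitary. One then calls $(M,D,\mathcal S)$ a Hadamard triple.
\end{de}

\begin{thm}\cite{DHL}\label{DHL}
Every admissible pair generates a spectral measure.
\end{thm}

Liu and Wang \cite{LW} introduced a way to simplify $D$ while keeping $M$ integral. For a prime $p$, they call two integer pairs $(M,D)$ and $(\tilde M,\tilde D)$ \emph{conjugate in $GL_n(p)$} if there are integer matrices $A,B$ with $AB\equiv I\pmod p$ such that $\tilde M=AMB$, and $D=B\tilde D$ or $\tilde D=AD$.

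\begin{thm}\cite{LW}\label{LW1}
Let $(M,D)$ and $(\tilde M,\tilde D)$ be conjugate in $GL_n(p)$, with both matrices expanding, and let $\ZZ(m_D)$ or $\ZZ(m_{\tilde D})$ lie in $p^{-1}\Z^n$. Then both pairs are admissible or neither is. If $p\nmid\det M$, then $n^*(\mu_{M,D})=n^*(\mu_{\tilde M,\tilde D})$.
\end{thm}

A spectral measure need not come from an admissible pair, so this does not show that conjugacy preserves spectrality. The equality of the two numbers $n^*$ for $p\mid\det M$ was also left open in \cite[Remark 3.3]{LW}. Our first result settles both points, for any modulus.

\begin{thm}\label{A}
Let $p\geq2$ be an integer, let $M,\tilde M\in M_n(\Z)$ be expanding, and let $D,\tilde D\subset\Z^n$. Suppose that $A,B\in M_n(\Z)$ satisfy $AB\equiv I$ and $\tilde M\equiv AMB\pmod p$, and that $D=B\tilde D$ or $\tilde D=AD$. If $\ZZ(m_D)$ or $\ZZ(m_{\tilde D})$ lies in $p^{-1}\Z^n$, then $\mu_{M,D}$ is spectral if and only if $\mu_{\tilde M,\tilde D}$ is spectral. Moreover, $n^*(\mu_{M,D})=n^*(\mu_{\tilde M,\tilde D})$.
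\end{thm}

In particular, if $\ZZ(m_D)\subset p^{-1}\Z^n$, then spectrality depends only on the residue of the integer matrix $M$ modulo $p$.

The main application in \cite{LW} concerns Sierpinski measures, which have three digits. It extends the theorem of An, He and Tao \cite{AHT} on the digit set $\{(0,0)^t,(1,0)^t,(0,1)^t\}$. Liu, Zhang, Wang and Chen \cite{LZWC} then completed the planar non-collinear integer case.

\begin{thm}\cite{LW,LZWC}\label{LW2}
Let $M\in M_2(\Z)$ be expanding, and let $D=\{0,\alpha,\beta\}\subset\Z^2$ with $\det[\alpha\ \beta]\neq0$. Then $\mu_{M,D}$ is spectral if and only if $(QMQ^{-1},QD)$ is admissible for some invertible matrix $Q$. If $3\nmid\det[\alpha\ \beta]$, one may take $Q=I$.
\end{thm}

For real matrices, the results known to us concern special forms of $M$ in the plane: scalar \cite{DL}, diagonal \cite{DFY}, and certain triangular matrices \cite{LDL,CA}. In higher dimensions, necessary conditions were obtained recently by Wang and Tang \cite{WT} for integer matrices, and by Liu and Zhou \cite{LZ}.

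We remove from Theorem \ref{LW2} every assumption on the dimension, the matrix and the three digits. Similarity is then no longer the right notion (see Example \ref{example}), and quotients must be allowed. Translating $D$ only translates $\mu_{M,D}$, so we assume $0\in D$.

\begin{de}
Let $V$ be the smallest $M$-invariant subspace containing $D$. A pair $(M',D')$, with $M'\in M_l(\Z)$ and $D'\subset\Z^l$, is an integral factor of $(M,D)$ if there is a linear surjection $Q:V\to\R^l$ which satisfies $QM=M'Q$ and maps $D$ bijectively onto $D'$.
\end{de}

The following is our main theorem. Here $M^*$ is the transpose of $M$.

\begin{thm}\label{B}
Let $n\geq1$, let $M\in M_n(\R)$ be expanding, and let $D=\{0,\alpha,\beta\}\subset\R^n$ have three elements. The following are equivalent:

(i) $\mu_{M,D}$ is spectral;

(ii) $(M,D)$ has an admissible integral factor;

(iii) some $\xi\in\R^n$ satisfies $m_D(\xi)=0$ and $m_D(M^{*k}\xi)=1$ for all $k\geq1$.
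\end{thm}

In the plane this takes an explicit form.

\begin{cor}\label{plane}
Let $M\in M_2(\R)$ be expanding, let $D=\{0,\alpha,\beta\}\subset\R^2$ with $B=[\alpha\ \beta]$ invertible, and put $M_0=B^{-1}MB$. Then $\mu_{M,D}$ is spectral if and only if some $w\in(1,-1)^t+3\Z^2$ satisfies one of the following:

(a) $M_0^*w=3\ell w$ for an integer $\ell$;

(b) $M_0^*w\in3\Z^2$, $\operatorname{tr}M\in\Z$ and $\det M\in3\Z$.
\end{cor}

Theorem \ref{B} is a special case of a more general result. Put
$$K=\{\xi\in\R^n:m_D(\xi)=1\}=\{\xi\in\R^n:\ip d\xi\in\Z\text{ for all }d\in D\}.$$

\begin{thm}\label{C}
Let $M\in M_n(\R)$ be expanding, and let $0\in D\subset\Z^n$ be such that $K\cup\ZZ(m_D)$ is an additive group. The following are equivalent:

(i) $\mu_{M,D}$ is spectral;

(ii) $(M,D)$ has an admissible integral factor;

(iii) there is a set $\Xi\subset\R^n$ with $q$ elements such that $(\Xi-\Xi)\setminus\{0\}\subset\ZZ(m_D)$ and $M^{*k}\Xi\subset K$ for all $k\geq1$.
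\end{thm}

The hypothesis holds for $\{0,\alpha,\beta,-\alpha-\beta\}$ with $\alpha,\beta$ linearly independent, whose planar integer case was treated in \cite{CLW}. It also holds for consecutive collinear digits. These were settled on the line by Dai \cite{Dai} and by Dai, He and Lau \cite{DaiHL}, and were studied for integer matrices by Liu and Luo \cite{LL}.

\begin{cor}\label{line}
Let $M\in M_n(\R)$ be expanding and $D=\{0,1,\dots,q-1\}v$ with $v\neq0$. Let $P_v$ be the monic polynomial of least degree with $P_v(M)v=0$. Then $\mu_{M,D}$ is spectral if and only if $P_v$ has a monic divisor $g\in\Z[x]$ with $q\mid g(0)$.
\end{cor}

We do not characterize spectrality for arbitrary digit sets. However, a necessary condition holds for all the digit sets of Theorem \ref{LW1}.

\begin{thm}\label{E}
Let $M\in M_n(\R)$ be expanding, and let $0\in D\subset\Z^n$ satisfy $\ZZ(m_D)\subset p^{-1}K$ for some integer $p\geq1$. If $\mu_{M,D}$ is spectral, then $(M,D)$ has an integral factor.
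\end{thm}

For $n=1$ this says that $M$ is an integer, a result of An and Wang \cite{AW}. In that dimension Lu \cite{Lu} has recently removed the hypothesis on the zeros.

Section 2 contains the tools we need on product bases and on recurrence sequences. Theorem \ref{A} is proved in Section 3. Section 4, which is independent of Section 3, establishes a non-spectral criterion. From it we deduce the remaining results in Section 5.

\section{\bf Preliminaries}

We write $R=M^*$, $\mu=\mu_{M,D}$ and $\e(x)=e^{2\pi ix}$. Give $\Omega=D^{\mathbb N}$ the uniform product measure. Then $\mu$ is the distribution of $\Theta(\omega)=\sum_{j\geq1}M^{-j}\omega_j$, and $\hat\mu(\xi)=\prod_{j\geq1}m_D(R^{-j}\xi)$. This product vanishes only if one of its factors does. So $\Lambda$ is orthogonal exactly when any two distinct $\lambda,\lambda'\in\Lambda$ satisfy $R^{-j}(\lambda-\lambda')\in\ZZ(m_D)$ at some \emph{level} $j\geq1$. Put
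$$\psi_\lambda(\omega)=\e(\ip\lambda{\Theta(\omega)})=\prod_{j\geq1}\e(\ip{\omega_j}{R^{-j}\lambda}).$$

The first lemma expresses the absence of overlaps for spectral self-affine measures; see Deng and Chen \cite{DC}, and also \cite{DuL}. We include a proof.

\begin{lemma}\label{overlap}
If $\Lambda$ is a spectrum of $\mu$, then $(\psi_\lambda)_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\Omega)$.
\end{lemma}

\begin{proof}
For $w\in D^k$ let $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_k}$, $\mu_w=q^{-k}\mu\circ\phi_w^{-1}$ and $p_w=d\mu_w/d\mu$. The maps $\phi_w$, $w\in D^k$, differ by translations. Hence, for bounded $h$, the moduli of the Fourier coefficients of $(h\circ\phi_w^{-1})p_w$ in $L^2(\mu)$ do not depend on $w$. By Parseval's identity, neither does its squared norm $q^{-k}\int|h|^2(p_w\circ\phi_w)\,d\mu$. Thus $g_k=p_w\circ\phi_w$ is independent of $w\in D^k$, and it is positive almost everywhere.

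From $p_{dw}=(p_w\circ\phi_d^{-1})p_d$ we get $g_{k+1}=g_k\cdot(g_1\circ\phi_w)$. So for every $k$, the function $g_1\circ\Theta$ does not depend on the first $k$ digits. By the zero-one law, $g_1$ is constant. Take a linear functional that is injective on every $M^{-j}D$. Its composition with $\Theta$ has a unique maximum point $\omega^*$, so $\Theta(\omega^*)$ lies in the support of exactly one $\mu_d$. Near this point $p_d=1$. Hence $g_1=1$, and $g_k=1$ for all $k$.

Since $\int p_w\,d\mu=q^{-k}$, it follows that $p_w\circ\Theta$ is the indicator of the cylinder of $w$. The isometry $h\mapsto h\circ\Theta$ therefore maps $L^2(\mu)$ onto $L^2(\Omega)$.
\end{proof}

The next two statements are modelled on cube tilings, namely on Keller's shifting argument \cite{Ke} and on the cancellation underlying the rigidity theorems of Kisielewicz and Przes{\l}awski \cite{KP}.

\begin{lemma}\label{shift}
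Let $\Lambda$ be a spectrum of $\mu$ and $J$ a finite set of levels. For $j\in J$ and $\lambda\in\Lambda$, let $U_{j,\lambda}$ be a function of modulus one on $D$. Assume that $U_{j,\lambda}=U_{j,\lambda'}$ whenever $R^{-j}(\lambda-\lambda')\in\ZZ(m_D)$. Then the functions $\psi_\lambda(\omega)\prod_{j\in J}U_{j,\lambda}(\omega_j)$ form an orthonormal basis of $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Every such family is orthonormal, because a vanishing factor in an inner product is left unchanged. For completeness we use induction on $|J|$, starting from Lemma \ref{overlap}. Let $j\in J$, and let $(\psi'_\lambda)$ be the basis belonging to $J\setminus\{j\}$. For each $U$, let $H_U$ be the closed span of those $\psi'_\lambda$ with $U_{j,\lambda}=U$. Multiplying these vectors alone by $U(\omega_j)^{\pm1}$ is a modification of the permitted kind, so it keeps them orthogonal to all the others. Hence $U^{\pm1}H_U\subset H_U$. Thus $UH_U=H_U$ for every $U$, and the new family is complete.
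\end{proof}

Let $G$ be a subgroup of $\R^n$ containing $\ZZ(m_D)$. For finite sets $I,J$ of levels put
$$G_J=\bigcap_{j\in J}R^jG,\qquad w_I(\xi)=\prod_{j\geq1,\ j\notin I}|m_D(R^{-j}\xi)|^2.$$
A \emph{full character on $J$} is a function $\chi(\xi)=\e(\sum_{j\in J}\ip{\varepsilon_j}{R^{-j}\xi})$ in which every $\varepsilon_j$ is a nonzero element of $D-D$.

\begin{pro}\label{cancel}
Let $0\in D\subset\Z^n$, and let $\Lambda$ be a spectrum of $\mu$. Then $\sum_{\lambda\in\Lambda}w_I(\lambda)=q^{|I|}$. If $\emptyset\neq J\subset I$ and $\chi$ is a full character on $J$, then
$$\sum_{\lambda\in\Lambda\cap(\xi+G_J)}\chi(\lambda)w_I(\lambda)=0\qquad\text{for every }\xi\in\R^n.$$
\end{pro}

\begin{proof}
The first claim is Parseval's identity for the indicator of $\{\omega_j=0,\ j\in I\}$. For the second, let $t_j\in\R^n$, $j\in J$. Put $t_j(\lambda)=t_j$ if $\lambda\in\xi+R^jG$, and $t_j(\lambda)=0$ otherwise. Lemma \ref{shift} applies to $U_{j,\lambda}(d)=\e(\ip d{t_j(\lambda)})$. Parseval's identity for the indicator of $\{\omega_j=0,\ j\in I\setminus J\}$ gives
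$$\sum_{\lambda\in\Lambda}w_I(\lambda)\prod_{j\in J}|m_D(R^{-j}\lambda+t_j(\lambda))|^2=q^{|I\setminus J|}.$$
The series converges uniformly in $(t_j)$. Take its Fourier coefficient at $(\varepsilon_j)_{j\in J}$. A term with $\lambda\notin\xi+G_J$ is independent of some $t_j$ and contributes nothing. Every other term contributes $c\,\chi(\lambda)w_I(\lambda)$, with the same $c>0$.
\end{proof}

We turn to recurrence sequences. Fix $\tau\geq1$ divisible by the order of every root of unity that is a quotient of two eigenvalues of $R$. Then no quotient of two distinct eigenvalues of $R^\tau$ is a root of unity. Let $P$ be the characteristic polynomial of $R^\tau$. Let $f\in\Z[x]$ be the least common multiple of the divisors of $P$ with rational coefficients, scaled to be primitive with positive leading coefficient. Write $f=f_0f_1$ in $\Z[x]$, where $f_0$ is monic and no root of $f_1$ is an algebraic integer.

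For $u:\Z\to\R$ put $(Su)(i)=u(i-1)$, and let
$$\mathcal U=\{u:P(S)u=0\},\qquad\mathcal V=\{u:f(S)u=0\}\subset\mathcal U,$$
$$\|u\|_i=\max_{i\leq i'<i+2n}|u(i')|,\qquad[u]_i=\max_{i\leq i'<i+2n}\operatorname{dist}(u(i'),\Z).$$
We call $u$ \emph{integral at $i$} if $[u]_i=0$. Since $R$ is expanding, there are $C_1>1$ and $\rho<1$ such that
\begin{equation}\label{growth}
\|u\|_i\leq C_1\|u\|_{i+1},\qquad\|u\|_{i+k}\leq C_1\rho^k\|u\|_i\qquad(u\in\mathcal U,\ k\geq0).
\end{equation}

\begin{lemma}\label{rec}
(i) If $u\in\mathcal U$ is integral at $i$, then $u\in\mathcal V$ and $u$ takes rational values.

(ii) If $u\in\mathcal U$ is integral at $i$ and at $i'>i$, then $u$ takes integer values on $[i,i'+2n)$.

(iii) For every integer $\nu\geq1$ there are $T\geq1$ and $g\in\Z[x,x^{-1}]$ such that $1-S^T=\nu g(S)$ on $\mathcal V$. Any multiple of $T$ has the same property.

(iv) Let $X\subset\Z$ be an arithmetic progression with $n$ terms, and let $i\in\Z$. For $u\in\mathcal V$, the value $u(i)$ is a linear combination of the $u(x)$, $x\in X$, with rational coefficients depending only on $X-i$.
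\end{lemma}

\begin{proof}
(i) An element of $\mathcal U$ with $n$ consecutive zeros vanishes. So a polynomial $g$ of degree at most $n$ annihilates $u$ exactly when $g(S)u$ vanishes on $[i+n,i+2n)$. These are linear equations for $g$ with integer coefficients. Hence the monic annihilator of least degree is rational. It divides $P$, and therefore $f$. The recurrence now shows that all values of $u$ are rational.

(ii) Otherwise there are a prime $\ell$ and $k\geq1$ such that $\ell^ku$ is $\ell$-integral on this interval and has a nonzero reduction $\bar u$ modulo $\ell$. Let $j$ be the first index with $\bar u(j)\neq0$; then $i+2n\leq j<i'$. Let $x^h$ be the lowest power occurring in $f$ modulo $\ell$. The equation $(f(S)\bar u)(j+h)=0$ has exactly one nonzero term, which is absurd.

(iii) Since $f$ is primitive, $\Z[x,x^{-1}]/(\ell,f)$ is finite for every prime $\ell$. Hence $\Z[x,x^{-1}]/(\nu,f)$ is finite, and the unit $x$ has finite order in it.

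(iv) Write $u(i)=\sum_\theta p_\theta(i)\theta^{-i}$, where $\theta$ runs over the roots of $f$ and the $p_\theta$ are polynomials. If $h$ is the step of $X$, the numbers $\theta^h$ are distinct. So a nonzero $u$ restricts, on the infinite progression through $X$, to a nonzero recurrence sequence of order at most $n$. Thus $u$ cannot vanish on $X$. Since $\mathcal V$ is shift-invariant and has a basis of rational sequences, the claim follows.
\end{proof}

The sequence $f_0(S)u$ records the part of $u$ that does not come from algebraic integers. A long stretch of integer values forces it to be zero or very large.

\begin{lemma}\label{gap}
There are $b>1$ and $c>0$ with the following property. Let $u=u_1+u_2$ with $u_1,u_2\in\mathcal U$, and let $t\geq i_0+n$. Suppose that $u$ is integral at $i_0$, and that each of $u_1,u_2$ is integral at some index $\geq t$. Then $f_0(S)u=0$ or $\|f_0(S)u\|_t\geq cb^{t-i_0}$.
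\end{lemma}

\begin{proof}
We may take $i_0=0$. All three sequences are rational and lie in $\mathcal V$. Suppose $y=f_0(S)u\neq0$. Then $p_\theta\neq0$ in the expansion of $u$ for some root $\theta$ of $f_1$. For a suitable $k\geq1$, the polynomial $\Phi=f/(x-\theta)^k$ therefore satisfies $(\Phi(S)u)(i)=\gamma\theta^{-i}$ with $\gamma\neq0$. There are finitely many possible $\Phi$, and we multiply each by a positive integer so that its coefficients are algebraic integers. We also have $(\Phi(S)u_l)(i)=p_l(i)\theta^{-i}$, where $\deg p_l<n$ and $p_1+p_2=\gamma$.

Let $|\cdot|_v$ be a non-archimedean absolute value of the splitting field $\mathbb K$ of $f$. Suppose first that $|\theta|_v\leq1$. At $n$ consecutive indices $i\geq t$ the number $p_l(i)\theta^{-i}$ is an algebraic integer, so $|p_l(i)|_v\leq|\theta|_v^t$. Every value of $p_l$ on $\Z$ is an integer combination of these $n$ values. Hence $|\gamma\theta^{-t}|_v\leq1$. If $|\theta|_v>1$, then $|\gamma\theta^{-t}|_v\leq|\theta|_v^{n-t}$, because $\gamma\theta^{-n}$ is an algebraic integer.

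The second case occurs for some $v$, as $\theta$ is not an algebraic integer. So $\gamma\theta^{-t}$ is a nonzero algebraic integer divisible by the $(t-n)$th power of a prime ideal, and its norm has modulus at least $2^{t-n}$. On the other hand, $\gamma\theta^{-t}=((\Phi/f_0)(S)y)(t)$ with $y$ rational, so all its conjugates are $O(\|y\|_t)$ by \eqref{growth}. We may take $b=2^{1/[\mathbb K:\mathbb Q]}$.
\end{proof}

The last lemma uses a rounding argument that goes back to Erd\H os \cite{Er}.

\begin{lemma}\label{active}
There are $\eta_0,c>0$ such that the following holds for all large $t$. If $f_1(S)y=0$ and $\|y\|_t\geq b^{t/4}$, then $[y]_i>\eta_0$ for at least $c\log t$ indices $i\geq t$.
\end{lemma}

\begin{proof}
Choose $\eta_0<1/2$ smaller than the reciprocal of the sum of the moduli of the coefficients of $f_1$. Let $h$ be the last index with $\|y\|_h\geq1$. By \eqref{growth}, we have $\|y\|_{h-k}\leq C_1^{k+1}$ for $k\geq0$, whence $h-t\geq c't$. Also $\|y\|_{h-k}\geq1$ for $k\geq k_0$, where $k_0\geq n$ is a constant.

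Let $k\geq k_0$ and $m\geq2$, and suppose $[y]_i\leq\eta_0$ for all $i\in[h-mk,h-k]$. The integers nearest to $y$ on $[h-mk,h-k+2n)$ then satisfy the recurrence $f_1$ exactly. They extend to a nonzero sequence $z$ with $f_1(S)z=0$. As $f_0$ and $f_1$ are coprime, $f_0(S)z\neq0$, and Lemma \ref{gap} yields
$$cb^{(m-1)k}\leq\|f_0(S)z\|_{h-k}=O(C_1^k).$$
This is impossible if $m$ is a sufficiently large constant. So each of the disjoint intervals $[h-mk,h-k]$, with $k=k_0(m+1)^l$ and $l\geq0$, contains an index with $[y]_i>\eta_0$. The number of these intervals inside $[t,h]$ is at least a constant multiple of $\log t$.
\end{proof}

\section{\bf The spectrality of conjugate pairs}

In this section we transport a spectrum of $\mu$ to $\tilde\mu=\mu_{\tilde M,\tilde D}$, one level at a time. As in \cite{DHL}, completeness comes from choosing frequencies at which the Fourier transform is bounded below.

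\begin{proof}[Proof of Theorem \ref{A}]
The hypotheses are symmetric in the two pairs, so it suffices to pass from $\mu$ to $\tilde\mu$. Let $d\mapsto\tilde d$ be the linear bijection from $D$ to $\tilde D$; then $B\tilde d\equiv d\pmod p$. We may assume that $0\in D$ and that the zero sets are nonempty. Put $\tilde R=\tilde M^*$, $N=\det(AB)\equiv1\pmod p$ and $G=(pN)^{-1}\Z^n$. The two zero sets correspond under $A^*$ or $B^*$. Hence both lie in $G$, and $\ip dg\in p^{-1}\Z$ for $d\in D$ and $g\in\ZZ(m_D)$.

Let $\tilde\Gamma=\{\xi:m_{\tilde D}(\tilde R^k\xi)=1\text{ for all }k\geq0\}$. Translation by $\tilde\Gamma$ preserves $\ZZ(m_{\tilde D})$, so $\Z^n\subset\tilde\Gamma\subset G$. Both $\tilde R$ and $m_{\tilde D}$ are defined on the torus $\mathbb T=\R^n/\tilde\Gamma$, and $F=G/\tilde\Gamma$ is finite. The homomorphism $\varphi:G\to F$, $\varphi(g)=NB^*g$, vanishes on $\Z^n$. The congruences modulo $p$ give
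\begin{equation}\label{phi}
\varphi R=\tilde R\varphi,\qquad\e(\ip{\tilde d}{\varphi(g)})=\e(\ip dg)\quad\text{for }g\in\ZZ(m_D).
\end{equation}

Let $\Lambda\ni0$ be an orthogonal set for $\mu$, so that $\Lambda\subset G$. A \emph{$j$-cell} is a nonempty intersection of $\Lambda$ with a coset of $R^jG$. The cells form nested finite partitions that separate points. A \emph{lift to level $k$} is a family of maps $x_0,\dots,x_k:\Lambda\to\mathbb T$ such that $\tilde Rx_j=x_{j-1}$ and
\begin{equation}\label{lift}
x_j(\lambda)-x_j(\lambda')=\varphi(R^{-j}(\lambda-\lambda'))\quad\text{if $\lambda,\lambda'$ lie in one $j$-cell.}
\end{equation}
We start with $x_0=\varphi$. To extend a lift, choose one point $\lambda$ in each $(k+1)$-cell, and let $x_{k+1}(\lambda)$ be any $\tilde R$-preimage of $x_k(\lambda)$. Then \eqref{lift} defines $x_{k+1}$ on the cell, and $\tilde Rx_{k+1}=x_k$ by \eqref{phi}.

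Along with the lift we keep a finite set $\Pi\subset\Lambda$ of \emph{pinned} points, lying in distinct $k$-cells. Each pinned $\lambda$ carries a vector $\tilde\lambda\in\R^n$ with $x_j(\lambda)=\tilde R^{-j}\tilde\lambda$ in $\mathbb T$ for all $j\leq k$. We always extend lifts so that this identity persists. By \eqref{phi} and \eqref{lift}, the vectors $\tilde\lambda$ form an orthogonal set for $\tilde\mu$. If $\Lambda$ is finite, all its points can be pinned once they lie in distinct cells. This proves $n^*(\mu)\leq n^*(\tilde\mu)$.

Now let $\Lambda$ be a spectrum. For $l\geq0$ put
$$\Delta_l=q^l-\sum_{\lambda\in\Pi}\ \prod_{j>l}|m_{\tilde D}(\tilde R^{-j}\tilde\lambda)|^2.$$
Bessel's inequality for a cylinder of length $l$ in $\tilde D^{\mathbb N}$ shows that $\Delta_l\geq0$.

\smallskip
\noindent{\bf Claim.} \emph{For every $\delta>0$ there is $\epsilon'>0$ such that, for any $l$, any lift and any $\Pi$, we can extend the lift and enlarge $\Pi$ so that $\Delta_l$ decreases by at least $\epsilon'(\Delta_l-3|F|q^l\delta)$.}
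\smallskip

Assume the Claim, and apply it successively, using every pair $(l,\delta)$ with $1/\delta\in\mathbb N$ infinitely often. Then every $\Delta_l$ tends to zero. For the resulting set of all $\tilde\lambda$, Parseval's identity holds for every cylinder of $\tilde D^{\mathbb N}$. So this set is a spectrum of $\tilde\mu$.

To prove the Claim, let $F_0$ consist of the elements of $F$ killed by a power of $\tilde R$, and fix $r_0$ with $\tilde R^{r_0}F_0=0$. The orbit of any $g\in F\setminus F_0$ enters a nonzero cycle. By the definition of $\tilde\Gamma$, we have $|m_{\tilde D}|<1$ somewhere on that cycle. Hence there are $r$ and open neighbourhoods $O_g$ of these points $g$ such that
$$\prod_{i=0}^{r-1}|m_{\tilde D}(\tilde R^ix)|^2<\delta,\qquad\prod_{i=0}^{r-1}m_{\tilde D}(\tilde R^i(x-x'))\neq0\qquad(x,x'\in O_g).$$
Let $O$ be their union. There is $\epsilon>0$ such that, for each $x\in\mathbb T\setminus O$, some representative $\xi\in\R^n$ of $\tilde R^{r_0}x$ satisfies
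\begin{equation}\label{steer}
|\hat{\tilde\mu}(\xi)|^2\geq\epsilon\prod_{i=0}^{r_0-1}|m_{\tilde D}(\tilde R^ix)|^2.
\end{equation}
Indeed, for $x$ near $F_0$ we take $\xi$ near $0$. The remaining $x$ lie in a compact set disjoint from $F$. For them we take $\xi=\tilde R^{r_0}\xi'$, where $\xi'\in[0,1]^n$ represents $x$, and use that $\hat{\tilde\mu}$ has no zeros outside $G$.

Extend the lift to a large level $k=k_1+r_0$. For $l\leq h\leq k$ put
$$a_h(\lambda)=\prod_{j=l+1}^h|m_{\tilde D}(x_j(\lambda))|^2,\qquad W(\lambda)=a_k(\lambda)\prod_{j>k}|m_D(R^{-j}\lambda)|^2,$$
and regard $W$ as a measure on $\Lambda$. By \eqref{phi} and \eqref{lift}, Lemma \ref{shift} applies to
$$U_{j,\lambda}(d)=\e(\ip{\tilde d}{x_j(\lambda)}-\ip d{R^{-j}\lambda}),\qquad1\leq j\leq k.$$
Parseval's identity for the resulting basis and a cylinder of length $l$ gives $W(\Lambda)=q^l$. A subfamily of this basis stays orthonormal if we delete the factors at levels where no two of its members are orthogonal. On $\{x_h\in O_g\}$ we may delete the levels in $(h-r,h]$. On a set where $x_h$ is constant we may delete all levels up to $h$. Bessel's inequality then gives, for $l+r\leq h\leq k$,
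\begin{equation}\label{bessel}
W\{x_h\in O\}\leq|F|q^l\delta,\qquad W\{x_h=x_h(\lambda)\}\leq a_h(\lambda).
\end{equation}

Let $\lambda$ be pinned and let $\lambda'$ lie in its $k_1$-cell. Then $x_{k_1}(\lambda')-x_{k_1}(\lambda)\in F$, and $x_{k_1}(\lambda)\to0$ as $k_1\to\infty$. So for large $k_1$, either $x_{k_1}(\lambda')\in O$ or $x_{k_1-r_0}(\lambda')=x_{k_1-r_0}(\lambda)$. By \eqref{bessel}, the $k_1$-cells meeting $\Pi$ have total mass at most $|F|q^l\delta+q^l-\Delta_l+\delta$ once $k_1$ is large. Let $Y$ be the set of points outside these cells for which $x_k\notin O$. Then $W(Y)\geq\Delta_l-3|F|q^l\delta$.

On a $k_1$-cell the map $x_k$ takes at most $C_0=[G:R^{r_0}\Z^n]$ values. In each $k_1$-cell meeting $Y$, choose $\lambda\in Y$ with $a_k(\lambda)$ maximal. By \eqref{bessel}, the part of $Y$ in this cell has mass at most $C_0a_k(\lambda)$. Take $\xi$ from \eqref{steer} for $x=x_k(\lambda)$. Now discard the levels of the lift above $k_1$, and pin each chosen $\lambda$ with $\tilde\lambda=\tilde R^{k_1}\xi$. This point lowers $\Delta_l$ by $a_{k_1}(\lambda)|\hat{\tilde\mu}(\xi)|^2\geq\epsilon a_k(\lambda)$. The Claim follows with $\epsilon'=\epsilon/C_0$.
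\end{proof}

\section{\bf A non-spectral criterion}

The measure $\mu$ is supported on $V$, and the remaining statements of Section 1 are unchanged when $M$ is restricted to $V$ or coordinates are changed. So from now on we assume $V=\R^n$. If $D$ generates a discrete group, coordinates on $V$ can be chosen with $D\subset\Z^n$.

Throughout this section $0\in D\subset\Z^n$, and $G$ is a group containing $K\cup\ZZ(m_D)$ with $N=[G:K]<\infty$. Put
$$\Gamma=\{\xi\in\R^n:R^k\xi\in G\text{ for all }k\geq0\}.$$
This group satisfies $R\Gamma\subset\Gamma$, and it is discrete because $V=\R^n$.

\begin{thm}\label{crit}
Suppose that there are $s\geq1$ and nonzero $\varepsilon_0,\dots,\varepsilon_{s-1}\in D-D$ such that
\begin{equation}\label{word}
\sum_{k=0}^{s-1}\ip{\varepsilon_k}{R^k\xi}\in\Z\qquad\text{for all }\xi\in\Gamma.
\end{equation}
Then $\mu_{M,D}$ is not spectral.
\end{thm}

We assume \eqref{word} for the rest of the section. It will force the cancellation in Proposition \ref{cancel} to come from very large frequencies, and we shall show that these carry too little mass. Summing a logarithmic gain over geometric scales is an idea from the one-dimensional work \cite{Dai,DaiHL}.

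The group $\R^n/K$ is dual to $\Z D$. Let $\mathcal A\subset\Z D$ be a finite set generating the annihilator of $G/K$. Then
$$G=\{\xi:\ip a\xi\in\Z\text{ for all }a\in\mathcal A\},\qquad N\Z D\subset\Z\mathcal A.$$
We call the residues $\sigma\in\Sigma=\{0,\dots,\tau-1\}$ \emph{strands}. For $\sigma\in\Sigma$ and $a\in\mathcal A$ define $u^\xi_{\sigma,a}\in\mathcal U$ by
$$u^\xi_{\sigma,a}(i)=\ip a{R^{-\tau i-\sigma}\xi}.$$
Conditions on these sequences are understood to hold for all $a\in\mathcal A$, unless a particular $a$ is named. Thus $\xi\in R^{\tau i+\sigma}G$ means that $u^\xi_{\sigma,a}(i)\in\Z$. Let $L$ be the group of those $\xi$ for which all $u^\xi_{\sigma,a}$ are integral at $1$. For $\xi\in L$ they are rational and lie in $\mathcal V$. For $\emptyset\neq\PP\subset\Sigma$ define the window
$$J_T(\PP,i)=\{\tau i'+\sigma:\ i\leq i'<i+2T,\ \sigma\in\PP\}.$$

\begin{lemma}\label{char}
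For every integer $\nu\geq1$ there are $T\geq n$, $r\geq2T$ and $\eta_1>0$ with the following property. For all $\PP$ and $i$ there is a full character $\chi_{\PP,i}$ on $J=J_T(\PP,i)$ such that $\chi_{\PP,i}(\xi)=1$ in both of these cases:

(a) for $\sigma\in\PP$, the sequences $u^\xi_{\sigma,a}$ take integer values on $[i-r,i+r]$;

(b) $\xi\in L\cap G_J$, $f_0(S)u^\xi_{\sigma,a}=0$ for $\sigma\in\PP$, and $[\nu u^\xi_{\sigma,a}]_{i'}\leq\eta_1$ for $\sigma\notin\PP$ and $|i'-i|\leq r$.
\end{lemma}

\begin{proof}
Write $g_0f_0+g_1f_1=N_1$ with $g_0,g_1\in\Z[x]$ and an integer $N_1\geq1$. By Lemma \ref{rec}(iii), there is a multiple $T\geq n$ of $s$ with $1-S^T=\nu NN_1g(S)$ on $\mathcal V$. Extend $(\varepsilon_k)$ with period $s$ to $0\leq k<\tau T$, and by zero afterwards. The extended sequence $\boldsymbol\varepsilon$ still satisfies \eqref{word}, since $R\Gamma\subset\Gamma$.

For a finitely supported sequence $\mathbf d=(d_k)_{k\geq0}$ in $\Z D$, put
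$$v^{\mathbf d}_\PP(i')=\sum_{k:\ (-1-k\bmod\tau)\in\PP}\ip{d_k}{R^{k+1-\tau i'}\xi}.$$
Then $Nv^{\mathbf d}_\PP$ is a fixed integer combination of shifts of the $u^\xi_{\sigma,a}$ with $\sigma\in\PP$. Define
$$\chi_{\PP,i}(\xi)=\e\big(((1-S^T)v^{\boldsymbol\varepsilon}_\PP)(i+2T)\big).$$
Each level of $J$ occurs once, with a coefficient $\pm\varepsilon_k\neq0$. So this is a full character on $J$.

In case (a), Lemma \ref{rec}(i) gives $v^{\boldsymbol\varepsilon}_\PP\in\mathcal V$. Hence $(1-S^T)v^{\boldsymbol\varepsilon}_\PP=\nu N_1g(S)(Nv^{\boldsymbol\varepsilon}_\PP)$, which is an integer at $i+2T$ if $r$ is large enough.

For case (b), note that the group generated by the $M^ka$, with $k\geq0$ and $a\in\mathcal A$, maps onto $\operatorname{Hom}(\Gamma,\Z)$. Otherwise it would be integer-valued at some point of $\R\Gamma\setminus\Gamma$, against the definition of $\Gamma$. So we can fix $\mathbf d$ with $d_k-\varepsilon_k\in\Z\mathcal A$ for all $k$, and $\sum_k\ip{d_k}{R^k\gamma}=0$ for all $\gamma\in\Gamma$.

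The sequences $f_1(S)u^\xi_{\sigma,a}$ are rational and are annihilated by the monic polynomial $f_0$. Their denominators are therefore bounded on every left half-line. Thus each $R^{-j}f_1(R^\tau)\xi$ has a nonzero integer multiple in $\Gamma$, and consequently
$$f_1(S)\big(v^{\mathbf d}_\PP+v^{\mathbf d}_{\Sigma\setminus\PP}\big)=0.$$
Since $f_0(S)v^{\mathbf d}_\PP=0$, we have $N_1v^{\mathbf d}_\PP=(g_1f_1)(S)v^{\mathbf d}_\PP$. Therefore
$$(1-S^T)v^{\mathbf d}_\PP=-(gg_1f_1)(S)\big(\nu Nv^{\mathbf d}_{\Sigma\setminus\PP}\big).$$
If $r$ is large and $\eta_1$ is small, the right side at $i+2T$ is at distance less than $1/N$ from $\Z$. For $\sigma\in\PP$, the monic recurrence $f_0$ shows that $u^\xi_{\sigma,a}(i')\in\Z$ for all $i'<i+2T$. So the left side at $i+2T$ lies in $N^{-1}\Z$, and is thus an integer. For the same reason, it does not change modulo $1$ when $\mathbf d$ is replaced by $\boldsymbol\varepsilon$.
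\end{proof}

Next we locate windows on which the factors $|m_D(R^{-j}\xi)|$ are bounded below. A frequency may be invisible on some strands, which is why we allow $\PP\neq\Sigma$.

Let $\eta>0$. The level $\tau i+\sigma$ is \emph{free} for $\xi$ if $\operatorname{dist}(u^\xi_{\sigma,a}(i),\Z)>\eta$ for some $a$. The strand $\sigma$ is \emph{$\nu$-quiet at $i$} for $\xi$ if $[\nu u^\xi_{\sigma,a}]_i\leq\nu^2\eta$ for all $a$. Quietness passes from $\nu$ to its multiples. More generally, bounds $[\nu u^\xi_{\sigma,a}]_i\leq C\eta$ imply $k\nu$-quietness for all $k\geq C$. For $\xi\in L$ we have two facts, with constants independent of $\eta$.

\begin{itemize}
\item[(Q1)] Given $\nu$ and $r$, there is $\nu'$ such that a strand which is $\nu$-quiet at $i$ is $\nu'$-quiet at every $i'$ with $|i'-i|\leq r$.
\item[(Q2)] Given $T$, there are $r$ and $\nu'$ such that, if no strand of $\PP$ is $\nu'$-quiet at $i$, then for some $i'\in[i,i+r]$ all levels of $J_T(\PP,i')$ are free.
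\end{itemize}
Fact (Q1) follows from Lemma \ref{rec}(iv) by clearing denominators. For (Q2), suppose that each of these windows contains a level $\tau i''+\sigma$ which is not free. Colour $i'$ by the pair $(i''-i',\sigma)$. For large $r$, van der Waerden's theorem gives a monochromatic progression with $n$ terms. So one strand of $\PP$ has non-free levels along an $n$-term progression, and Lemma \ref{rec}(iv) makes that strand $\nu'$-quiet at $i$.

We now fix parameters for $h=\tau,\tau-1,\dots,1$, starting from $\nu_{\tau+1}=1$. Apply Lemma \ref{char} with $\nu=\nu_{h+1}$ to obtain $T_h$, $r_h$ and $\eta_{1,h}$. For $|\PP|=h$, write $J(\PP,i)=J_{T_h}(\PP,i)$, and let $\chi_{\PP,i}$ be the corresponding character. Let $\nu'_h$ be given by (Q1) for $\nu_{h+1}$ and $r_h$. Call $i$ \emph{$\PP$-good} for $\xi$ if all levels of $J(\PP,i)$ are free and no strand of $\PP$ is $\nu'_h$-quiet at $i$. By (Q2) and (Q1), there are $\nu_h$ and $r'_h$ such that
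\begin{itemize}
\item[(Q3)] if $\xi\in L$, $|\PP|=h$, and no strand of $\PP$ is $\nu_h$-quiet at $i$, then there is a $\PP$-good index within distance $r'_h$ of $i$.
\end{itemize}

Put $r=n+\max_hr_h+\max_hr'_h$. None of these constants depends on $\eta$. We now fix $\eta$ so small that $2\nu_{h+1}^2\eta\leq\eta_{1,h}$ for all $h$ and $\nu_1^2\eta|f_0|\leq\eta_0$, where $|f_0|$ is the sum of the moduli of the coefficients of $f_0$. A $\PP$-good index is \emph{maximal} if there is no $\sigma\notin\PP$ with a $(\PP\cup\{\sigma\})$-good index within distance $r$ of it.

\begin{lemma}\label{good}
Write $J=J(\PP,i)$.

(i) Whether $i$ is $\PP$-good for $\xi$ depends only on $\xi+G_J$. If it is, then $|m_D(R^{-j}\xi)|\geq c$ for all $j\in J$, with a constant $c>0$.

(ii) If $\xi\in L$ and $[\nu_1f_0(S)u^\xi_{\sigma,a}]_i>\eta_0$ for some $a$, then there is a $\{\sigma\}$-good index within distance $r$ of $i$.

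(iii) Let $i$ be a maximal $\PP$-good index for both $\xi,\xi'\in L$. If $\xi-\xi'\in G_J$ and $f_0(S)u^{\xi-\xi'}_{\sigma,a}=0$ for $\sigma\in\PP$, then $\chi_{\PP,i}(\xi)=\chi_{\PP,i}(\xi')$.

(iv) If $i^-\leq i-r$ and $i^+\geq i+r$, then $G_{J(\PP,i^-)\cup J(\PP,i^+)}\subset G_J\cap\ker\chi_{\PP,i}$.
\end{lemma}

\begin{proof}
(i) The first claim holds because $T_h\geq n$. For the second, the set of $x$ with $\max_a\operatorname{dist}(\ip ax,\Z)\geq\eta$ is closed, $\Z^n$-periodic and disjoint from $G\supset\ZZ(m_D)$.

(ii) By the choice of $\eta$, the strand $\sigma$ cannot be $\nu_1$-quiet at both $i-n$ and $i$. Now use (Q3).

(iii) Let $h=|\PP|$ and $|i'-i|\leq r_h$. For each of $\xi,\xi'$, the choice of $\nu'_h$ shows that no strand of $\PP$ is $\nu_{h+1}$-quiet at $i'$. By (Q3) and maximality, every strand outside $\PP$ is $\nu_{h+1}$-quiet at $i'$. Hence Lemma \ref{char}(b) applies to $\xi-\xi'$.

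(iv) Combine Lemma \ref{rec}(ii) with Lemma \ref{char}(a).
\end{proof}

Define $H_t(\xi)=\max_{\sigma,a}\|f_0(S)u^\xi_{\sigma,a}\|_t$. The following is the main estimate.

\begin{pro}\label{tail}
Let $\Lambda$ be a spectrum of $\mu$, and put
$$\Lambda_t=\{\lambda\in\Lambda\cap L:\ b^{t/4}\leq H_t(\lambda)\leq b^{t/2}\}.$$
There are $\gamma>0$ and $t_*$ such that $\sum_{\lambda\in\Lambda_t}w_I(\lambda)\leq q^{|I|}t^{-\gamma}$ for all $t\geq t_*$ and all finite sets $I$ of levels.
\end{pro}

\begin{proof}
By Proposition \ref{cancel}, $\mathbb P=q^{-|I|}w_I$ is a probability measure on $\Lambda$. No constant below depends on $I$ or $t$.

\emph{Step 1: labels.} For $\lambda\in\Lambda_t$ choose $\sigma$ and $a$ so that $y=f_0(S)u^\lambda_{\sigma,a}$ has $\|y\|_t\geq b^{t/4}$. Apply Lemma \ref{active} to $\nu_1y$ and thin out the indices. We obtain $i_1<\dots<i_k$, depending only on $y$ and $t$, with
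$$k=\lfloor c\log t\rfloor,\qquad i_1\geq t+\tau r,\qquad i_{l+1}-i_l\geq r,\qquad[\nu_1y]_{i_l}>\eta_0.$$
For $\PP\ni\sigma$ and integers $o$ with $|o|\leq|\PP|r$, let $E(\PP,o)$ be the set of $l$ for which $i_l+o$ is $\PP$-good for $\lambda$. Put $\vartheta_1=1/(2r+1)$ and $\vartheta_{\tau+1}=0$. Positive constants $\vartheta_2,\dots,\vartheta_\tau$ will be chosen in Step 2.

By Lemma \ref{good}(ii), some $E(\{\sigma\},o)$ has at least $\vartheta_1k$ elements. Among all $(\PP,o)$ with $|E(\PP,o)|\geq\vartheta_{|\PP|}k$, choose one with $h=|\PP|$ largest. Then $i_l+o$ fails to be maximal for at most $\tau(2r+1)\vartheta_{h+1}k$ elements $l\in E(\PP,o)$. By the pigeonhole principle, for large $t$ some $l_0\leq2k$ is the sum of at least $\vartheta_h^2k/8$ pairs $l<l'$ from $E(\PP,o)$. We call $(\sigma,a,\PP,o,l_0)$ the \emph{label} of $\lambda$. There are $O(k)$ labels.

\emph{Step 2: one label and one sequence $y$.} Let $X_y$ be the set of $\lambda\in\Lambda_t$ with a given label and a given $y$, and suppose it is nonempty. List all pairs $1\leq l<l'\leq k$ with $l+l'=l_0$ in order of increasing $l'$. For the $m$th pair put
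$$J_m=J(\PP,i_l+o)\cup J(\PP,i_{l'}+o),\qquad\chi_m=\chi_{\PP,i_l+o}\,\chi_{\PP,i_{l'}+o},\qquad G_m=G_{J_m}.$$
Then $\chi_m$ is a full character on $J_m$, and Lemma \ref{good}(iv) gives
\begin{equation}\label{nest}
G_{m+1}\subset G_m\cap\ker\chi_m.
\end{equation}
Call a coset $C$ of $G_m$ good if both indices $i_l+o$ and $i_{l'}+o$ are $\PP$-good on it.

Let $C$ be good. If $\lambda,\lambda'\in X_y\cap C$, then $\lambda-\lambda'\in L\cap G_m$ and $H_t(\lambda-\lambda')\leq2b^{t/2}$. For large $t$, Lemma \ref{gap} gives $f_0(S)u^{\lambda-\lambda'}_{\sigma',a'}=0$ for all $\sigma'\in\PP$ and $a'\in\mathcal A$. By Lemma \ref{good}(iii), $\chi_m$ takes a single value $\zeta_C$ on those points of $X_y\cap C$ for which both indices are maximal. If there are no such points, put $\zeta_C=1$.

Proposition \ref{cancel} shows that $\chi_m\neq\zeta_C$ on at least half of the $w_{I\cup J_m}$-mass of $\Lambda\cap C$. By Lemma \ref{good}(i), $w_I$ and $w_{I\cup J_m}$ are comparable on $C$. Hence there is a constant $\kappa\in(0,1)$, independent of the $\vartheta_h$, such that
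$$\mathbb P(C\cap\{\chi_m\neq\zeta_C\})\geq\kappa\,\mathbb P(C).$$
On a good coset $C$, define $Z_m=1+\kappa/2$ where $\chi_m=\zeta_C$, and $Z_m=1/2$ elsewhere. On the other cosets put $Z_m=1$. The mean of $Z_m$ on every coset of $G_m$ is at most $1$, since $(1-\kappa)(1+\kappa/2)+\kappa/2\leq1$. By \eqref{nest}, the functions $Z_1,\dots,Z_{m-1}$ are constant on these cosets. So the set $Y_y=\Lambda\cap(X_y+G_1)$ satisfies
$$\int_{Y_y}\prod_mZ_m\,d\mathbb P\leq\mathbb P(Y_y).$$
On $X_y$, Step 1 gives
$$\prod_mZ_m\geq(1+\kappa/2)^{\vartheta_h^2k/8}\,3^{-\tau(2r+1)\vartheta_{h+1}k}.$$
Choose $\vartheta_2,\dots,\vartheta_\tau$ successively so small that the right side is at least $\exp(c_1k)$ for every $h$, with $c_1>0$. Then $\mathbb P(X_y)\leq\exp(-c_1k)\,\mathbb P(Y_y)$.

\emph{Step 3: summation.} For a fixed label, the sets $Y_y$ are pairwise disjoint. Indeed, suppose that $Y_y$ meets $Y_{y'}$. Then there are $\lambda\in X_y$ and $\lambda'\in X_{y'}$ with $\lambda-\lambda'\in G_1+G'_1$, where $G'_1$ is the group belonging to $y'$. Since $\sigma\in\PP$, the sequence $u^{\lambda-\lambda'}_{\sigma,a}$ is a sum of two elements of $\mathcal U$, each integral at an index $\geq t$. It is itself integral at $1$, and $\|y-y'\|_t\leq2b^{t/2}$. Lemma \ref{gap} gives $y=y'$.

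Summing over $y$ and over the labels, we find $\mathbb P(\Lambda_t)=O(k\exp(-c_1k))$. As $k=\lfloor c\log t\rfloor$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Suppose that $\Lambda\ni0$ is a spectrum. For large $t$ put $J=J(\Sigma,1)\cup J(\Sigma,t)$ and $\chi=\chi_{\Sigma,1}\chi_{\Sigma,t}$. Then $G_J\subset L$, and $|J|$ does not depend on $t$. If $\lambda\in G_J$ and $H_t(\lambda)=0$, then $\chi(\lambda)=1$ by Lemma \ref{char}(b). Since $w_J(0)=1$, Proposition \ref{cancel} implies
\begin{equation}\label{mass}
\sum_{\lambda\in\Lambda\cap G_J,\ H_t(\lambda)\neq0}w_J(\lambda)\geq1.
\end{equation}
By Lemma \ref{gap}, every $\lambda$ in this sum has $H_t(\lambda)\geq cb^{t-1}>b^{t/2}$.

Fix $\epsilon>0$ with $C_1^\epsilon b^{(1+\epsilon)/4}\leq b^{1/2}$. Put $t_0=t$ and $t_{l+1}=\lfloor(1+\epsilon)t_l\rfloor$. For $\lambda$ as in \eqref{mass}, let $l\geq1$ be the first index with $H_{t_l}(\lambda)\leq b^{t_l/2}$. By \eqref{growth},
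$$H_{t_l}(\lambda)\geq C_1^{-\epsilon t_{l-1}}b^{t_{l-1}/2}\geq b^{t_l/4},$$
so $\lambda\in\Lambda_{t_l}$. Proposition \ref{tail} now bounds the sum in \eqref{mass} by $q^{|J|}\sum_lt_l^{-\gamma}=O(t^{-\gamma})$. For large $t$ this is a contradiction.
\end{proof}

\section{\bf The spectrality of generalized Sierpinski measures in $\R^n$}

We keep the assumption $V=\R^n$. The group
$$\Gamma_0=\{\xi:R^k\xi\in K\text{ for all }k\geq0\}$$
is discrete, and $R\Gamma_0\subset\Gamma_0$. Choose a basis $\gamma_1,\dots,\gamma_l$ of it, and put $Qx=(\ip x{\gamma_1},\dots,\ip x{\gamma_l})^t$. Then $Q$ maps onto $\R^l$, and
\begin{equation}\label{Q}
QD\subset\Z^l,\qquad Q^*\Z^l=\Gamma_0,\qquad QM=M'Q\ \text{ for some }M'\in M_l(\Z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{E}]
Take $G=p^{-1}K$, so that $\Gamma=p^{-1}\Gamma_0$. By Theorem \ref{crit} with $s=1$, no nonzero element of $D-D$ is orthogonal to $\Gamma_0$. So $Q$ is injective on $D$, and $(M',QD)$ is an integral factor.
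\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
``$(iii)\Rightarrow(ii)$'' We have $R\Xi\subset\Gamma_0$. By \eqref{Q}, each $\xi\in\Xi$ satisfies $R\xi=Q^*s_\xi$ with $s_\xi\in\Z^l$, and then $\ip{M'^{-1}Qd}{s_\xi}=\ip d\xi$. The matrix $q^{-1/2}[\e(\ip d\xi)]_{d\in D,\xi\in\Xi}$ is unitary. In particular its rows are distinct, so $Q$ is injective on $D$. The eigenvalues of $M'$ are eigenvalues of $M$. Thus $(M',QD)$ is an admissible integral factor.

``$(ii)\Rightarrow(i)$'' Let $Q$ now be any map defining an admissible integral factor $(M',D')$. By Theorem \ref{DHL}, $\mu_{M',D'}$ has a spectrum $\Lambda'$. Identify $D'$ with $D$ through $Q$. Lemma \ref{overlap} for $(M',D')$ says that the functions $\psi_{Q^*\lambda'}$, $\lambda'\in\Lambda'$, form an orthonormal basis of $L^2(\Omega)$. Hence $Q^*\Lambda'$ is a spectrum of $\mu$. This implication uses no hypothesis on $D$.

``$(i)\Rightarrow(iii)$'' Let $G=K\cup\ZZ(m_D)$ and $F=G/K$. Distinct elements of $F$ give orthogonal vectors $(\e(\ip d\xi))_{d\in D}$, so $|F|\leq q$. Every digit defines an element of $\hat F=\operatorname{Hom}(F,\R/\Z)$. By Theorem \ref{crit} with $s=1$, distinct digits define distinct elements. So $|F|=q$, and the nonzero elements of $\hat F$ correspond to the nonzero digits.

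Let $\mathcal R$ be the set of polynomials $\sum_kc_kx^k\in\hat F[x]$ such that $\sum_kc_k(R^k\xi)=0$ for all $\xi\in\Gamma$. It is a $\Z[x]$-submodule. The quotient $\mathcal M=\hat F[x]/\mathcal R$ embeds in $\operatorname{Hom}(\Gamma,q^{-1}\Z/\Z)$, so it is finite. Since $\Gamma$ separates the points of $\mathcal M$, every character of $\mathcal M$ is evaluation at some $\xi\in\Gamma$. Theorem \ref{crit} says that
\begin{equation}\label{nofull}
\mathcal R\text{ contains no }c_0+c_1x+\dots+c_{s-1}x^{s-1}\text{ with $s\geq1$ and all }c_k\neq0.
\end{equation}

We claim that every element of $\mathcal R$ has constant term zero. Suppose that $g\in\mathcal R$ does not. If $q=2$, then $g\in\mathbb F_2[x]$, and $(x-1)g$ divides $x^s-1$ for some $s\geq1$. Hence $1+x+\dots+x^{s-1}\in\mathcal R$, contrary to \eqref{nofull}.

Let $q\geq3$. As $\mathcal M$ is finite, there are $r,T\geq1$ with $x^r(x^T-1)\hat F[x]\subset\mathcal R$. Start from $g$, and for $k=1,\dots,r-1$ in turn add $x^kg$ whenever the coefficient of $x^k$ is zero. This gives an element of $\mathcal R$ whose first $r$ coefficients are nonzero. Reducing modulo $x^r(x^T-1)$ makes its degree less than $r+T$ and does not change those coefficients. Since $|\hat F|\geq3$, each coefficient $c_k$ with $r\leq k<r+T$ is a sum $c'_k+c''_k$ of two nonzero elements. Replacing $c_kx^k$ by $c'_kx^k+c''_kx^{k+T}$ for all these $k$ again contradicts \eqref{nofull}. The claim is proved.

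For each $z\in F$, the map $\sum_kc_kx^k\mapsto c_0(z)$ is therefore a character of $\mathcal M$. It is evaluation at some $\xi_z\in\Gamma$. This means that $\xi_z$ lies in the coset $z$ and that $R^k\xi_z\in K$ for all $k\geq1$. The set $\Xi=\{\xi_z:z\in F\}$ satisfies (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We have $m_D(\xi)=0$ exactly when
$$(\ip\alpha\xi,\ip\beta\xi)\in\pm(1/3,-1/3)+\Z^2.$$
So $K\cup\ZZ(m_D)$ is a group. If $\ZZ(m_D)$ is empty, then (i) and (iii) fail, and (ii) fails because it implies (i). Otherwise $\alpha$ and $\beta$ are linearly independent or have a rational ratio, so we may choose coordinates with $D\subset\Z^n$. Theorem \ref{C} now applies. Its condition (iii) agrees with that of Theorem \ref{B}: take $\Xi=\{0,\xi,-\xi\}$ in one direction, and a nonzero element of $\Xi-\Xi$ in the other.
\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
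With $w=\pm3B^*\xi$, condition (iii) of Theorem \ref{B} says that some $w\in(1,-1)^t+3\Z^2$ has $M_0^{*k}w\in3\Z^2$ for all $k\geq1$. This clearly follows from (a), and it follows from (b) by the Cayley--Hamilton theorem.

Conversely, for such a $w$ the vectors $M_0^{*k}w$, $k\geq0$, generate an $M_0^*$-invariant subgroup of $\Z^2$. If it has rank one, then $w$ is an eigenvector with an integer eigenvalue, necessarily divisible by $3$. If it has rank two, then $\operatorname{tr}M$ and $\det M$ are integers. In that case $(\det M)w=(\operatorname{tr}M)M_0^*w-M_0^{*2}w\in3\Z^2$, which gives (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{line}]
Here $K\cup\ZZ(m_D)=\{\xi:\ip v\xi\in q^{-1}\Z\}$ is a group, and $P_v$ is the characteristic polynomial of $M$ on $V=\R^n$. Condition (iii) of Theorem \ref{C} holds exactly when, for some $\xi$, the sequence $z_k=\ip{M^kv}\xi$ has $z_0\in1/q+\Z$ and $z_k\in\Z$ for all $k\geq1$.

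If so, then $q\xi\in\Gamma_0$. The characteristic polynomial $g$ of $R$ on the span of $\Gamma_0$ is a monic integer divisor of $P_v$. From $g(R)\xi=0$ we get $g(0)z_0\in\Z$, that is, $q\mid g(0)$. Conversely, given $g$, the solution of the recurrence $g$ with initial values $1/q,0,\dots,0$ has $z_k\in\Z$ for $k\geq1$. It also satisfies the recurrence $P_v$, so it has the form $\ip{M^kv}\xi$.
\end{proof}

We close with an example showing that the integral factor in Theorem \ref{B} cannot be replaced by a similar pair, as it can in Theorem \ref{LW2}. Compare the triangular matrices studied in \cite{CA}.

\begin{ex}\label{example}
Let $\theta>1$ be irrational, and let
$$M=\begin{bmatrix}3&\theta-3\\0&\theta\end{bmatrix},\qquad D=\{(0,0)^t,(1,0)^t,(0,1)^t\}.$$
Then $\mu_{M,D}$ is spectral, although $M$ is not similar to a rational matrix.
\end{ex}

\begin{proof}
The map $Q(x_1,x_2)=x_1-x_2$ satisfies $QM=3Q$ and $QD=\{0,1,-1\}$. The pair $(3,\{0,1,-1\})$ is admissible, so Theorem \ref{B} applies. The trace of $M$ is irrational.
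\end{proof}

\end{document}
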